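\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\ts}{t_\star}

\title{Cutoff for nonlinear recombinations with general crossover laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlinear recombinations on the Boolean cube when the set of exchanged sites has an arbitrary law. For every such law, the total variation mixing time at small precision lies between $\ts$ and $2\ts$, up to a multiple of the relaxation time, where $\ts$ is an explicit function of the pairwise recombination fractions. Our main result is a cutoff at $\ts$ whenever $\tmix\gg\trel\log(2\kappa)$, where $\kappa$ measures the number of crossovers in one recombination. The logarithmic factor is optimal. For laws with boundedly many crossovers, for exchangeable laws, and for independent crossovers along an arbitrary genetic map, cutoff is equivalent to the product condition $\tmix\gg\trel$. This gives cutoff, with its location, for the one-point, multi-point, single-site, Bernoulli and Poisson models, in answer to a question of Caputo, Labb\'e and Lacoin.
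\end{abstract}

\maketitle

\section{Introduction}

The approach to equilibrium of a finite reversible Markov chain involves two time scales. The relaxation time $\trel$ governs the exponential decay at large times, and the mixing time $\tmix$ is the time needed to get close to equilibrium in total variation. A sequence of chains has a cutoff if the distance falls from nearly one to nearly zero in a time $o(\tmix)$. This requires the \emph{product condition} $\tmix\gg\trel$, which Peres proposed as a criterion for cutoff. The criterion is false in general \cite[Chapter 18]{LP}, and finding strengthened versions that are true has become a central theme of the subject; see e.g.\ \cite{PS,Salez}.

\medskip

Far less is known for nonlinear evolutions of probability measures. The basic example is recombination, a quadratic model from population genetics \cite{Gei} which is also a discrete analogue of the Boltzmann equation \cite{CP,CS,RSW}. An offspring inherits a random set $A$ of its $n$ sites from one parent, and the remaining sites from the other. The law $\nu$ of $A$ is the \emph{crossover law}. Rabani, Rabinovich and Sinclair \cite{RRS} proved the general bound $\tmix=O(\trel\log n)$ and studied the classical choices of $\nu$; see \cite{CP} for continuous time.

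\medskip

Caputo, Labb\'e and Lacoin \cite{CLL} established cutoff when $A$ is a uniformly random subset. Their result was extended to general alphabets and marginals by Kim and Seo \cite{KS}, and further profiles were obtained by Zhao \cite[Section 4.10]{Zhao}. The first open question in \cite[Section 1.3]{CLL} is whether cutoff occurs for more general $\nu$, and the authors expected that it does. Some hypothesis is needed: Zhao \cite[Corollary 4.23]{Zhao} showed that a single slowly separated pair of sites destroys the cutoff. In that example the product condition fails. As far as we know, cutoff had not been established for the classical non-uniform models, and the order of the mixing time for general $\nu$ was known only up to a factor $\log n$.

In this paper we find the order of the mixing time for every $\nu$, give a criterion for cutoff, and show that this criterion is optimal.

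\subsection{Discrete time dynamics}
Let $n\ge3$, $[n]=\{1,\dots,n\}$ and $\Omega=\{-1,1\}^n$, and let $\nu$ be a probability measure on the subsets of $[n]$. Writing $\mu_A$ for the marginal of $\mu$ on $A$, the evolution is
\begin{equation}\label{dyn}
\mu_{t+1}=\sum_{A\subset[n]}\nu(A)\,(\mu_t)_A\otimes(\mu_t)_{A^c},\qquad \mu_0=\mu .
\end{equation}
As in \cite{CLL}, we take $\mu$ \emph{balanced}, meaning that each spin has mean zero. Other marginals and alphabets are discussed in Section \ref{sec:ext}. With $\pi$ the uniform measure on $\Omega$, set
\[
D(t)=\max_{\mu\text{ balanced}}\|\mu_t-\pi\|_{\rm TV},\qquad \tmix(\eps)=\min\{t:D(t)\le\eps\},\qquad \tmix=\tmix(1/4).
\]
Since \eqref{dyn} preserves marginals, $D$ is nonincreasing. A sequence of laws has \emph{cutoff} if $\tmix(\eps)\sim\tmix$ for all $\eps\in(0,1)$.

The \emph{recombination fraction} $r_{ij}$ is the probability that $A$ contains exactly one of the two sites $i,j$. We put $r_{ii}=0$ and $\lambda_{ij}=1-r_{ij}$, assume that $\gamma:=\min_{i\ne j}r_{ij}>0$, and define
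\[
\trel=\frac1\gamma,\qquad \Sigma(t)=\sum_{i\ne j}\lambda_{ij}^{2t},\qquad \ts=\min\{t\in\mathbb N:\Sigma(t)\le1\},
\]
the sum being over ordered pairs. From $2(1-\gamma)^{2t}\le\Sigma(t)\le n^2e^{-2\gamma t}$ we get
\begin{equation}\label{range}
\tfrac14\trel\le\ts\le\lceil\trel\log n\rceil .
\end{equation}
For the monochromatic initial state (all spins equal), the correlation of $\sigma_i$ and $\sigma_j$ at time $t$ is $\lambda_{ij}^t$, so $D(t)\ge\frac12(1-\gamma)^t$. Also $\gamma\le2/3$, because a set separates at most two of the three pairs in a triple. Therefore
\begin{equation}\label{rellow}
\tmix(\eps)\ge\tfrac12\,\trel\log\tfrac1{2\eps},
\end{equation}
and the product condition is necessary for cutoff, as in the linear theory.

Our first result makes no assumption on $\nu$.

\begin{theorem}\label{th:all}
There are universal constants $\eps_0\in(0,1/4]$ and $C$ such that, for every $n$, every $\nu$ and every $\eps\in(0,1)$,
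\[
\tmix(\eps_0)\ge\ts-C\trel,\qquad \tmix(\eps)\le2\ts+\lceil\trel\log(1/\eps)\rceil .
\]
In particular, for $\eps\le\eps_0$ the ratio $\tmix(\eps)/\ts$ lies between two positive constants depending only on $\eps$.
\end{theorem}

The upper bound is the union bound of \cite{RRS}. The new part is the lower bound.

A set $A$ has a \emph{crossover} at $i<n$ if it contains exactly one of $i,i+1$. Let $N(A)$ be its number of crossovers. We say that $A$ \emph{separates} a set $e$ from a set $f$ if one lies in $A$ and the other in $A^c$. Define
\[
\kappa=\max_{e,f}\ \nu\big[N\,\big|\,A\text{ separates }e\text{ from }f\big],
\]
where $\nu[\cdot]$ denotes expectation, and $e,f$ range over the sets of one or two sites for which the conditioning event has positive probability. Thus $1\le\kappa<n$, and $\kappa\le k$ if $A$ never has more than $k$ crossovers. The sites may be numbered so as to minimize $\kappa$. Our main result is the following criterion.

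\begin{theorem}\label{th:main}
Consider any sequence of crossover laws such that
\begin{equation}\label{crit}
\frac{\ts}{\trel\log(2\kappa)}\longrightarrow\infty .
\end{equation}
Then $\tmix(\eps)\sim\ts$ for every $\eps\in(0,1)$. In particular, $\tmix\gg\trel\log(2\kappa)$ implies cutoff, and when $\kappa$ is bounded, cutoff is equivalent to the product condition.
\end{theorem}

The last sentence follows from the first statement, the upper bound in Theorem \ref{th:all}, and \eqref{rellow}. No homogeneity or independence is assumed. The case of bounded $\kappa$ is the natural one for a chromosome, and it allows arbitrary hotspots, interference between crossovers, and exchange of short tracts.

For two classical families, in which $\kappa$ can be of order $n$, the logarithm is not needed. We call $\nu$ \emph{exchangeable} if $\nu(A)$ depends only on $|A|$. We say that $\nu$ has \emph{independent crossovers} if the crossovers at $1,\dots,n-1$ occur independently, with arbitrary probabilities $r_1,\dots,r_{n-1}\in(0,1/2]$. This is Haldane's Poisson model with an arbitrary genetic map.

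\begin{theorem}\label{th:many}
\textup{(i)} For each $\eps\in(0,1)$ there is $C_\eps$ such that every exchangeable law satisfies $|\tmix(\eps)-\ts|\le C_\eps\trel$.

\textup{(ii)} For any sequence of laws with independent crossovers and $\ts/\trel\to\infty$, one has $\tmix(\eps)\sim\ts$ for every $\eps\in(0,1)$.

In both families, cutoff is equivalent to the product condition.
\end{theorem}

Here are the resulting cutoff times. In the $k$-point model, $A$ is the symmetric difference of $k$ intervals $\{1,\dots,x_l\}$, with $x_1,\dots,x_k$ independent and uniform in $\{0,\dots,n\}$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\text{model}&\text{cutoff time}\\ \hline
\text{one-point}&\frac12\,n\log n\\
k\text{-point, }k=n^{o(1)}&\frac1{2k}\,n\log n\\
\text{single-site ($A$ a uniform singleton)}&\frac12\,n\log n\\
\text{Bernoulli$(p)$ subset}&\log n\,\big/\,|\log(1-2p(1-p))|\\
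\text{Poisson, }r_i\equiv r&\max\big\{\log_2n,\ \log n\,\big/\,(2|\log(1-r)|)\big\}
\end{array}
\]
The model of \cite{CLL} is the case $p=1/2$, or $r=1/2$. The Poisson model has a transition at $r=1-2^{-1/2}$: above this value, linkage has no effect on the mixing time at leading order.

The product condition alone does not imply cutoff, even under symmetry.

\begin{theorem}\label{th:no}
There is a sequence of laws, each invariant under a transitive group of permutations of the sites, with $\trel=10$, with $\tmix$ of order $\log n$, and with no cutoff. Consequently, $\log(2\kappa)$ in \eqref{crit} cannot be replaced by any positive nondecreasing function of $\kappa$ which is $o(\log\kappa)$.
\end{theorem}

\subsection{Continuous time dynamics}
The continuous time evolution is
\[
\frac{d}{dt}\mu_t=\sum_{A\subset[n]}\nu(A)\big((\mu_t)_A\otimes(\mu_t)_{A^c}-\mu_t\big).
\]
Its Euler scheme with step $h$ is \eqref{dyn} for the law $\nu_h=(1-h)\delta_\emptyset+h\nu$, and the scheme converges uniformly in $\mu$ as $h\to0$. Passing from $\nu$ to $\nu_h$ multiplies each $r_{ij}$ by $h$, and preserves both $\kappa$ and exchangeability. Hence Theorems \ref{th:all}, \ref{th:main} and \ref{th:many}(i) hold in continuous time, with $\ts$ defined by $\sum_{i\ne j}e^{-2\ts r_{ij}}=1$. (For a sequence of laws, let $h\to0$ fast enough along the sequence.) For uniform $\nu$ this recovers the time $2\log n$ of \cite{CLL}.

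The next example shows that the recombination fractions do not always determine the leading order of the mixing time.

\begin{proposition}\label{pr:hash}
There is a sequence of laws with $r_{ij}=1/2$ for all $i\ne j$, so that $\ts\sim2\log n$ in continuous time, for which $D(3.8\log n)\to1$.
\end{proposition}

By the same approximation, the factor $2$ in Theorem \ref{th:all} cannot be lowered below $1.9$.

\subsection{Ideas of proof, comments, and open problems}
As in \cite{CLL,RRS}, we represent $\mu_t$ through a random fragmentation of $[n]$. The analysis in \cite{CLL} uses the fact that, for uniform $\nu$, the sites choose their ancestors independently. This is no longer available, and we work with the random partition itself.

For the lower bounds, give each pair $(i,j)$ that is still unseparated at time $t$ the weight $\lambda_{ij}^t$. The total weight $M$ has mean $\Sigma(t)$, and a quadratic statistic distinguishes $\mu_t$ from $\pi$ when $M\gg\sqrt{\Sigma(t)}$. The difficulty is that the mean could come from rare events. For uniform $\nu$ in continuous time, $M$ is essentially a multiple of the additive martingale of \cite[Section 3.2]{CLL}, which is unbounded in $L^2$. We prove a moment bound of order $5/4$ that is uniform in $\nu$. It rests on an inequality for three sites, valid because there are only two parents, and on a tensor power argument that turns a bound at the final time into a bound for each step.

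For the upper bound in Theorem \ref{th:main}, we discard an event of small probability and then estimate an $L^2$ norm. The main step shows that, shortly after $\ts$, every surviving set of sites is split at a rate proportional to its size. We prove this by distributing the sets $A$ among the sites with the max-flow min-cut theorem. The upper bounds in Theorem \ref{th:many} use the chain rule for entropy instead.

Several questions remain. We do not determine the window or the profile in Theorem \ref{th:main}. Nor do we characterize cutoff among all laws for which \eqref{crit} fails. Proposition \ref{pr:hash} shows that the location must then involve more than pairs. It seems plausible that cutoff holds whenever the conditional probability of $\{i\in A\}$ given the other sites is bounded away from $0$ and $1$.

\section{Arbitrary crossover laws}
In this section $c,C$ denote positive universal constants, which may change from line to line.

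\subsection{Graphical construction and fragmentation}
Replacing $A$ by $A^c$ with probability $1/2$ changes none of the quantities above, so we assume from now on that $\nu(A)=\nu(A^c)$.

Attach independent sets $A_v$ with law $\nu$ to the vertices of the infinite rooted binary tree. Each site $i$ starts at the root, and moves from $v$ to the left child if $i\in A_v$ and to the right child otherwise. Let $U_i=U_i(t)$ be its position after $t$ steps. If the configurations $\xi(x)$, indexed by the vertices $x$ at depth $t$, have law $\mu$ and are independent of each other and of the $A_v$, then by induction on $t$,
\begin{equation}\label{rep}
\sigma=(\xi_i(U_i))_{i\in[n]}\quad\text{has law }\mu_t .
\end{equation}
Let $\cA_t$ be the partition of $[n]$ according to the values of $U_i(t)$, and let $(\cF_t)$ be its filtration. At each step, each block is cut by its own independent sample of $\nu$. Given $\cA_t$, the law of $\sigma$ is $\bigotimes_{B\in\cA_t}\mu_B$. This equals $\pi$ when all blocks are singletons.

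We say that $A$ \emph{splits} $S$ if both $A$ and $A^c$ meet $S$, and we write $r(S)$ for the probability of this event. The set $S$ lies in a single block of $\cA_t$ with probability $(1-r(S))^t$.

Let $\Pi_t(i,j)=\ind\{U_i(t)=U_j(t)\}$. The matrix $K_t=\E\Pi_t=(\lambda_{ij}^t)$ is positive semidefinite, and $K_t^\circ=K_t-I$ has Hilbert--Schmidt norm $\sqrt{\Sigma(t)}$. As $\cA_t$ has at most $2^t$ blocks, the entries of $K_t$ sum to at least $n^22^{-t}$. The operator norm therefore satisfies
\begin{equation}\label{opn}
n2^{-t}\le\|K_t\|\le1+\sqrt{\Sigma(t)} .
\end{equation}
We will often use the bound $\Sigma(t+s)\le e^{-2\gamma s}\Sigma(t)$.

Write $\lambda_{ijk}=1-r(\{i,j,k\})$. Then, for all $i,j,k$,
\begin{equation}\label{triple}
\lambda_{ijk}=\tfrac12(\lambda_{ij}+\lambda_{jk}+\lambda_{ki}-1)\le\sqrt{\lambda_{ij}\lambda_{jk}\lambda_{ki}} .
\end{equation}
This is clear if two indices coincide. Otherwise let $d=\lambda_{ijk}$, and let $p_1,p_2,p_3$ be the probabilities that $A$ separates $i$, $j$, $k$ respectively from the other two. Then $d+p_1+p_2+p_3=1$, the three pair probabilities are $d+p_l$, and their product is at least $d^3+d^2(p_1+p_2+p_3)=d^2$. We combine \eqref{triple} with the inequality
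\begin{equation}\label{trace}
\sum_{i,j,k}X_{ij}X_{jk}X_{ki}={\rm tr}\,X^3\le\Big(\sum_{i,j}X_{ij}^2\Big)^{3/2},\qquad X\text{ real symmetric}.
\end{equation}

\subsection{A quadratic test}
Write $\langle W,\Pi\rangle=\sum_{i,j}W_{ij}\Pi(i,j)$.

\begin{lemma}\label{lem:test}
Let $W$ be symmetric, with zero diagonal and $\sum_{i,j}W_{ij}^2\le1$. For all $t$ and $x\ge1$,
\[
D(t)\ge\bbP\big(\langle W,\Pi_t\rangle\ge x\big)-Cx^{-1/3}.
\]
\end{lemma}

\begin{proof}
To sample $\mu$, draw $\omega$ uniformly in $[-1,1]$, and then draw independent spins with mean $\omega$. This law is balanced. Under $\mu_t$, each block $B\in\cA_t$ receives an independent copy $\omega_B$, and the spins are conditionally independent with means $q_i=\omega_B$, $i\in B$.

Let $L=x^{1/6}$ and $G=\{|\sigma^TW\sigma|\le L,\ |W\sigma|\le L\}$, where $|\cdot|$ is the Euclidean norm. If $\zeta$ has independent centered coordinates with variances at most one, then $\E(\zeta^TW\zeta)^2\le2$ and $\E|W\zeta|^2\le1$. Hence $\pi(G)\ge1-3L^{-2}$. Likewise, given $q$, the vector $\zeta=\sigma-q$ satisfies
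\[
|\zeta^TW\zeta|\le L,\qquad|W\zeta|\le L,\qquad|\zeta^TWq|\le L|Wq|
\]
with probability at least $1-4L^{-2}$. If these hold and $\sigma\in G$, then $|Wq|\le2L$ and $|q^TWq|\le6L^2$.

Given $\cA_t$, the quantity $q^TWq$ is a quadratic polynomial in $(\omega_B)$ with mean $\langle W,\Pi_t\rangle/3$. The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a polynomial $P$ of degree at most two in a log-concave random vector satisfies $\bbP(|P|\le a)\le C(a/\E|P|)^{1/2}$. Thus
\[
\mu_t(G)\le\bbP(\langle W,\Pi_t\rangle<x)+4L^{-2}+C(18L^2/x)^{1/2},
\]
and the lemma follows.
\end{proof}

\subsection{The martingale $M_s$ and tensor powers}\label{sec:mart}
For an ordered pair $e=(i,j)$, possibly with $i=j$, we write $\lambda_e=\lambda_{ij}$, and $e\subset B$ means $i,j\in B$.

\begin{lemma}\label{lem:tensor}
Let $w$ be a probability measure on the pairs with $\lambda_e>0$, and set
\[
F(s)=\E\sum_{B\in\cA_s}\Big(\sum_{e\subset B}w_e\lambda_e^{-s}\Big)^{3/2}.
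\]
Then $F(s)^m\le F(ms)$ for all integers $s,m\ge1$.
\end{lemma}

\begin{proof}
Equip the sequences $(A_1,\dots,A_s)$ with the measure $(2\nu)^{\otimes s}$, and let $f_e=\lambda_e^{-s}\ind\{e\subset A_1\cap\dots\cap A_s\}$. Summing over the vertices at depth $ms$ and using the symmetry of $\nu$ gives $F(ms)^{2/3}=\|\sum_ew_ef_e^{\otimes m}\|_{3/2}$. Choose $g\ge0$ with $\|g\|_3=1$ and $\sum_ew_e\langle f_e,g\rangle=F(s)^{2/3}$. Testing against $g^{\otimes m}$ and using Jensen's inequality,
\[
F(ms)^{2/3}\ge\sum_ew_e\langle f_e,g\rangle^m\ge F(s)^{2m/3}.\qedhere
\]
\end{proof}

Fix $t$ and a symmetric matrix $W$ with nonnegative entries. For $s\le t$ define
\[
y_s(B)=\sum_{i,j\in B}W_{ij}\lambda_{ij}^{t-s},\qquad M_s=\sum_{B\in\cA_s}y_s(B).
\]
For $s<t$ and $y_s(B)>0$, with $A\sim\nu$, let
\begin{equation}\label{ab}
a=\frac{y_{s+1}(B\cap A)}{y_s(B)},\qquad b=\frac{y_{s+1}(B\setminus A)}{y_s(B)},\qquad \Delta_s(B)=\big(\nu[a^{3/2}+b^{3/2}]-1\big)_+ .
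\end{equation}
Blocks with $y_s(B)=0$ have descendants of weight zero and can be ignored. Since $\nu[a+b]=1$, the process $(M_s)$ is a martingale, with $M_t=\langle W,\Pi_t\rangle$. We also allow the fragmentation to start at a time $s_0\le t$ from any family $\cA_{s_0}$ of disjoint sets, and keep the same notation.

\begin{lemma}\label{lem:mom}
Suppose that for each $s$ and $B$, one of the following holds almost surely:
\[
{\rm(I)}\ \ a+b\le1.9;\qquad\qquad{\rm(II)}\ \ a+b\le2\ \text{ and }\ (\sqrt a+\sqrt b)^2\ge1.9 .
\]
Then
\[
\E M_t^{5/4}\le C\Big(M_{s_0}^{5/4}+\E\sum_{s=s_0}^{t-1}\sum_{B\in\cA_s}\Delta_s(B)\,y_s(B)^{5/4}\Big).
\]
\end{lemma}

\begin{proof}
Let $d_s(B)=1-\nu[a^{5/4}+b^{5/4}]$. Lemma \ref{lem:elem} in the appendix gives $\nu[(a+b-1)^2]\le C(d_s(B)+\Delta_s(B))$. We have $(1+x)^{5/4}\le1+\frac54x+x^2$ for $x\ge-1$. The blocks are cut independently and $y_s(B)\le M_s$, so
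\[
\E[M_{s+1}^{5/4}\,|\,\cF_s]\le M_s^{5/4}+C\sum_{B\in\cA_s}y_s(B)^{5/4}\big(d_s(B)+\Delta_s(B)\big).
\]
Take expectations and sum over $s$. The terms $\E\sum_By_s(B)^{5/4}d_s(B)$ are the successive decrements of $\E\sum_By_s(B)^{5/4}$, so their sum is at most $M_{s_0}^{5/4}$.
\end{proof}

We will use the following consequence of H\"older's inequality: for $X\ge0$,
\begin{equation}\label{PZ}
\bbP(X\ge\tfrac12\E X)\ge\big(\E X/(2\|X\|_{5/4})\big)^5 .
\end{equation}

\subsection{Lower bounds for arbitrary laws}
When $K_t$ has a large eigenvalue, the distance is close to one.

\begin{proposition}\label{pr:op}
For every $\nu$ and $t$, one has $D(t)\ge1-C\|K_t\|^{-c}$.
\end{proposition}

\begin{proof}
Let $v\ge0$ be a unit Perron eigenvector of $K_t$, and take $W=vv^T$, so that $M_0=\|K_t\|$. Fix $s<t$ and $B$, and let $u=t-s$. Apply Lemma \ref{lem:tensor} with $w_{ij}=v_iv_j\lambda_{ij}^u/y_s(B)$ for $i,j\in B$. By \eqref{triple} and \eqref{trace} with $X_{ij}=(v_iv_j\lambda_{ij}^u)^{1/2}$,
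\[
\nu[a^{3/2}+b^{3/2}]^u=F(1)^u\le F(u)=y_s(B)^{-3/2}\sum_{i,j,k\in B}v_iv_jv_k\lambda_{ijk}^u\le1 .
\]
So $\Delta_s(B)=0$. Next let $\theta=y_{s+1}(B)/y_s(B)$. As $K_{u-1}$ has nonnegative entries and is positive semidefinite,
\[
a+b\le\theta\le(\sqrt a+\sqrt b)^2\le2(a+b).
\]
Taking expectations gives $1\le\theta\le2$. Thus (I) holds if $\theta\le1.9$, and (II) holds otherwise. Moreover $a+b\ge1/2$, so that $M_{s+1}\ge M_s/2$.

Set $T_0=0$, and let $T_{j+1}$ be the first $s\in(T_j,t]$ with $M_s\le M_{T_j}/2$, or $\infty$ if there is none. On $\{T_j<\infty\}$, optional stopping, H\"older's inequality and Lemma \ref{lem:mom} give
\[
M_{T_j}\le\tfrac12M_{T_j}+\E[M_t\ind_{T_{j+1}=\infty}\,|\,\cF_{T_j}]\le\tfrac12M_{T_j}+CM_{T_j}\,\bbP(T_{j+1}=\infty\,|\,\cF_{T_j})^{1/5}.
\]
Hence $\bbP(T_j<\infty)\le(1-c)^j$. On $\{T_j=\infty\}$ we have $M_t\ge4^{-j}M_0$. It follows that $M_t\ge\|K_t\|^{1/2}$ with probability at least $1-C\|K_t\|^{-c}$. Deleting the diagonal of $W$ lowers $M_t$ by $1$, and Lemma \ref{lem:test} concludes the proof.
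\end{proof}

To treat $W=K_t^\circ$, with $t\ge1$, we write $K_t^\circ=W^++W^-$. Here $W^+$ keeps the entries with $\lambda_{ij}>\lambda_0:=0.53$, and $W^-$ keeps the others. Let $y_s^\pm$ and $M_s^\pm$ be the associated quantities, and let
\[
z_s(B)=y_s^+(B)+y_s^-(B)=\sum_{i\ne j\in B}\lambda_{ij}^{2t-s}.
\]

\begin{lemma}\label{lem:plus}
Start at time $s_0\le t$ from a family of disjoint sets with $Z:=\sum_Bz_{s_0}(B)\ge1$. Then $\|M_t^+\|_{5/4}\le CZ$.
\end{lemma}

\begin{proof}
Fix $s<t$ and $B$, and write $u=2t-s\ge t$, $z=z_s(B)$ and $y=y_s^+(B)$. For integers $k\ge0$ we have $(k(k-1))^{3/2}\le k(k-1)(k-2)+2k(k-1)$. By \eqref{triple} and \eqref{trace}, the fragments $B'$ of $B$ after $u$ further steps satisfy
\begin{equation}\label{term}
\E\sum_{B'}\big(|B'|(|B'|-1)\big)^{3/2}\le z^{3/2}+2z .
\end{equation}
First apply Lemma \ref{lem:tensor} with $w_{ij}=\lambda_{ij}^u/z$ for $i\ne j\in B$. This gives
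\[
\nu\big[z_{s+1}(B\cap A)^{3/2}+z_{s+1}(B\setminus A)^{3/2}\big]\le z^{3/2}(1+2z^{-1/2})^{1/u}\le z^{3/2}+2z/t .
\]
Since $\E\sum_{B\in\cA_s}z_s(B)=Z$, we get $\E\sum_{B\in\cA_s}z_s(B)^{3/2}\le Z^{3/2}+2Z$ for all $s\le t$. By Cauchy--Schwarz,
\begin{equation}\label{z54}
\E\sum_{B\in\cA_s}z_s(B)^{5/4}\le2Z^{5/4}.
\end{equation}

Now consider \eqref{ab} for $W^+$. Condition (I) holds, because $a+b\le1/\lambda_0<1.9$. Apply Lemma \ref{lem:tensor} with $w_{ij}=\lambda_{ij}^u/y$ on the pairs of $B$ kept in $W^+$. Together with \eqref{term}, it gives $\Delta_s(B)\le R^{1/u}-1$, where $R=(z^{3/2}+2z)/y^{3/2}\ge1$. For $u\ge6$, concavity gives $R^{1/u}-1\le6R^{1/6}/u$. For $u<6$ we use $\Delta_s(B)\le3$. In both cases,
\[
\Delta_s(B)\,y^{5/4}\le\frac Ct\,y\,(z^{3/2}+2z)^{1/6}\le\frac Ct\,(z^{5/4}+z).
\]
The claim follows from Lemma \ref{lem:mom} and \eqref{z54}.
\end{proof}

\begin{lemma}\label{lem:minus}
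Start from $[n]$ at time $0$. If $\Sigma:=\Sigma(t)\ge1$ and $M_0^-\ge\Sigma/2$, then $\|M_t^-\|_{3/2}\le C\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{opn}, $n2^{-t}\le\|K_t\|\le2\sqrt\Sigma$. With $\bar\lambda_{ij}=\lambda_{ij}\vee\frac12$, this gives $\sum_{i\ne j}\bar\lambda_{ij}^{2t}\le5\Sigma$. The multi-affine inequality $x+y+z-1\le4xyz$ holds at the corners of $[\frac12,1]^3$, hence on the whole cube. So \eqref{triple} implies $\lambda_{ijk}\le2\bar\lambda_{ij}\bar\lambda_{jk}\bar\lambda_{ki}$. Using \eqref{trace} for the triples of distinct sites,
\[
\sum_{i,j,k}\lambda_{ijk}^t\le2^t(5\Sigma)^{3/2}+3n\|K_t\|\le C\,2^t\Sigma^{3/2}.
\]
The sum has $n^3\le C2^{3t}\Sigma^{3/2}$ terms. For $s\le t$, H\"older's inequality therefore yields
\[
\E\sum_{B\in\cA_s}|B|^3=\sum_{i,j,k}\lambda_{ijk}^s\le C\,2^{3t-2s}\Sigma^{3/2}.
\]
The function $F(s)=\E\sum_{B\in\cA_s}(y_s^-(B)/M_0^-)^{3/2}$ has the form considered in Lemma \ref{lem:tensor}. Since $y_s^-(B)\le|B|^2\lambda_0^{2t-s}$, for $t/2\le s\le t$ we have
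\[
F(s)\le C\lambda_0^{3t-3s/2}\,2^{3t-2s}\le C\max\big(4\lambda_0^{9/4},\,2\lambda_0^{3/2}\big)^t\le C(0.96)^t .
\]
For any $1\le s\le t$, take $m=\lfloor t/s\rfloor$. Then $ms\in[t/2,t]$, and $F(s)\le F(ms)^{1/m}\le C(0.96)^s$.

Finally, reveal the cuts one block at a time. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum X_l|^p\le2\sum\E|X_l|^p$ for martingale differences and $1\le p\le2$. It gives $\E|M_t^--M_0^-|^{3/2}\le C\Sigma^{3/2}\sum_{s\le t}F(s)\le C\Sigma^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
For $t\ge2\ts$, a union bound over pairs gives
\[
D(t)\le\sum_{i<j}\lambda_{ij}^t\le e^{-\gamma(t-2\ts)}\Sigma(\ts),
\]
which proves the upper bound.

For the lower bound, let $t\ge1$ be such that $\Sigma=\Sigma(t)\ge1$. One of $M_0^+,M_0^-$ is at least $\Sigma/2$. By Lemma \ref{lem:plus} or Lemma \ref{lem:minus}, together with \eqref{PZ}, we have $\bbP(\langle K_t^\circ,\Pi_t\rangle\ge\Sigma/4)\ge c$. Lemma \ref{lem:test} with $W=K_t^\circ/\sqrt\Sigma$ now gives
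\[
D(t)\ge c-C\,\Sigma(t)^{-1/6}.
\]
Since $\Sigma(t)\ge e^{2\gamma(\ts-1-t)}$ for $t<\ts$, the lower bound follows. The last assertion follows on combining the two bounds with \eqref{range} and \eqref{rellow}.
\end{proof}

\section{Laws with few crossovers}
Here we prove Theorem \ref{th:main}. We set $\Theta=\ts/\trel$ and work along a sequence with $\Theta/\log(2\kappa)\to\infty$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one.

\subsection{Counting crossovers}
\begin{lemma}\label{lem:cross}
Let $E_1,\dots,E_q$ be events of the type appearing in the definition of $\kappa$, with $\sum_l\ind_{E_l}\le N$. Then $\nu(\bigcup_lE_l)\ge\kappa^{-1}\sum_l\nu(E_l)$. Moreover, for every nonempty $S\subset[n]$,
\[
r(S)\ge\gamma(|S|-1)/\kappa,\qquad\nu[N\ind_{A\text{ splits }S}]\le\kappa^2r(S).
\]
\end{lemma}

\begin{proof}
We have $\nu(\bigcup_lE_l)\ge\sum_l\nu[\ind_{E_l}/N]$, and $\nu[1/N\,|\,E_l]\ge1/\kappa$ by Jensen's inequality. Now let $E_l$ be the event that $A$ separates the $l$-th element of $S$ from the next one. The union is the event that $A$ splits $S$. This gives the bound on $r(S)$, and also
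\[
\nu[N\ind_{A\text{ splits }S}]\le\sum_l\nu[N\ind_{E_l}]\le\kappa\sum_l\nu(E_l)\le\kappa^2r(S).\qedhere
\]
\end{proof}

By \eqref{range}, $\Theta\le1+\log n$. So $n\to\infty$ and $\kappa=n^{o(1)}$. Taking $S=[n]$ in the lemma,
\begin{equation}\label{slow}
\trel\ge(n-1)/\kappa=n^{1-o(1)} .
\end{equation}

\subsection{Upper bound for few crossovers}
Let $\tau=\ts+\log n$. Then $\tau\sim\ts$ by \eqref{slow}, and
\begin{equation}\label{tau}
\sum_{i<j}e^{-2\tau r_{ij}}\le1 .
\end{equation}
Indeed, the pairs with $\tau r_{ij}\ge\log n$ contribute at most $1/2$. The other pairs have $\lambda_{ij}>\ts/\tau$, hence $\ts\log\lambda_{ij}\ge-\ts r_{ij}/\lambda_{ij}\ge-\tau r_{ij}$, and they contribute at most $\Sigma(\ts)/2$. We first extend \eqref{tau} to larger sets.

\begin{lemma}\label{lem:sets}
For integers $b\ge2$ and $x\ge1$,
\[
Z_b(x):=\sum_{|B|=b,\ \tau r(B)\le x}e^{-2\tau r(B)}\le\frac{(10\kappa^2x)^{b-2}}{(b-2)!}.
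\]
\end{lemma}

\begin{proof}
The case $b=2$ is \eqref{tau}. Fix a nonempty $S$ with $\tau r(S)\le x$, and for $i\notin S$ let $\rho_i=r(S\cup\{i\})-r(S)$. Let $\Phi(i)$ be the expectation of $\ind_{A\text{ splits }S}$ times the number of crossovers of $A$ in $\{1,\dots,i-1\}$. Group the sites into cells according to the value of $\lfloor\tau\Phi(i)\rfloor$. By Lemma \ref{lem:cross}, there are at most $2\kappa^2x$ cells.

A set $A$ that separates $i$ from $j$ without splitting $S$ separates one of them from $S$. So $r_{ij}\le\tau^{-1}+\rho_i+\rho_j$ whenever $i,j\notin S$ lie in the same cell. By \eqref{tau}, the sum $X$ of $e^{-2\tau\rho_i}$ over the sites of one cell outside $S$ satisfies $X^2\le X+2e^2$, so $X\le5$. Hence $\sum_{i\notin S}e^{-2\tau\rho_i}\le10\kappa^2x$. Since $r$ is monotone, this gives $bZ_b(x)\le10\kappa^2x\,Z_{b-1}(x)$.
\end{proof}

To absorb the powers of $\kappa$ we need a gain for each site. The bound $r(S)\ge\gamma(|S|-1)/\kappa$ is too weak for this, but the factor $\kappa$ can be removed for the sets that actually survive. Fix an integer $m\ge2$ and define
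\[
s=\lceil\tau/m\rceil,\qquad t'=\Big\lceil\frac{m}{m-1}(\tau+s)\Big\rceil,\qquad t_1=s+t',\qquad\eta=\frac1{162m^2}.
\]

\begin{proposition}\label{pr:good}
Let $G$ be the event that every set $S$ with $|S|\ge2$ contained in a block of $\cA_{t_1}$ satisfies $r(S)\ge\eta\gamma|S|$. Then $\bbP(G)\to1$.
\end{proposition}

\begin{proof}
\emph{Step 1: scales.} For $l\ge0$, let $g_l=2^l\gamma$, and let $V_l$ be the set of sites $i$ with $g_l\le\min_{j\ne i}r_{ij}<2g_l$. By \eqref{tau}, $|V_l|\le2e^{4\tau g_l}$. The probability that, for some $l$, a block of $\cA_s$ contains $i,j\in V_l$ with $r_{ij}>9mg_l$ is at most
\[
\sum_l4e^{8\tau g_l}e^{-9\tau g_l}=o(1).
\]
We condition on $\cA_s$ and assume that this does not happen. We call the nonempty sets $B\cap V_l$, with $B\in\cA_s$, the \emph{pieces}.

\emph{Step 2: a flow.} Let $V\subset V_l$ be a piece, write $g=g_l$, and pick $o\in V$. We claim that there are functions $f_j(A)\in[0,1]$, $j\in V\setminus\{o\}$, such that $f_j(A)=0$ unless $A$ separates $j$ from $o$, and
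\[
\nu[f_j]=g/4,\qquad\sum_jf_j\le\kappa .
\]
Consider the network with an edge of capacity $g/4$ from the source to each $j$, an edge of capacity $\nu(A)$ from $j$ to each $A$ that separates it from $o$, and an edge of capacity $\kappa\nu(A)$ from each $A$ to the sink. Let $n_S(A)$ be the number of sites of $S$ that $A$ separates from $o$. By the max-flow min-cut theorem, it suffices to check that
\[
\nu[\min(\kappa,n_S)]\ge g|S|/4\qquad\text{for all }S\subset V\setminus\{o\}.
\]
The set $S\cup\{o\}$ has $|S|$ pairs of consecutive elements. By Markov's inequality, each of them is separated by a set with $N\le2\kappa$ with probability at least $g/2$. Such a set separates at most $\min(2\kappa,2n_S)$ of these pairs. This proves the claim.

For $j,k\in V\setminus\{o\}$, put $Q(j,k)=4\nu[f_jf_k]/g$. Do this in every piece, and set all other entries to zero. The resulting $n\times n$ matrix $Q$ is symmetric, with entries in $[0,1]$ and row sums at most $\kappa$.

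\emph{Step 3: blocks meet each row of $Q$ sparsely.} We show that w.h.p.
\begin{equation}\label{sparse}
\sum_{k\in B}Q(j,k)\le2m\qquad\text{for all }j\in[n]\text{ and }B\in\cA_{t_1}.
\end{equation}
Suppose this fails for $j,B$. Since the entries are at most one, choosing elements one at a time shows that
\[
\sum_{T\subset B,\,|T|=m}\ \prod_{k\in T}Q(j,k)\ge m^m/m!\ge1 .
\]
A set $A$ separates at most $m^2/4$ of the pairs in a set $T$ of size $m$. Thus $r(T)\ge2(1-1/m)\min_{k\ne k'\in T}r_{kk'}$, and $T$ stays unsplit for $t'$ steps with probability at most $\sum_{k<k'\in T}e^{-2(\tau+s)r_{kk'}}$. By a first moment bound and \eqref{tau}, the probability that \eqref{sparse} fails is at most
\[
\sum_{k<k'}e^{-2(\tau+s)r_{kk'}}\sum_jQ(j,k)Q(j,k')\,\kappa^{m-2}\le\kappa^{m-1}e^{-2\gamma s}.
\]
This is $o(1)$, because $\gamma s\ge\Theta/m$.

\emph{Step 4: conclusion.} Assume \eqref{sparse}, and let $S$ lie in a block of $\cA_{t_1}$, with $|S|\ge2$. If $S$ meets $V_l$, then $r(S)\ge g:=g_l$, and $S\cap V_l$ lies in one piece, with marked site $o$. Let $S'=(S\cap V_l)\setminus\{o\}$ and $f=\sum_{j\in S'}f_j$. Then $\nu[f]=g|S'|/4$, and $\nu[f^2]\le2m\,\nu[f]$ by \eqref{sparse}. Step 1 and Cauchy--Schwarz give
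\[
r(S)+9mg\ge r(S'\cup\{o\})\ge\nu(f>0)\ge\frac{g|S'|}{8m}.
\]
Hence $|S\cap V_l|\le1+72m^2+8m\,r(S)/g_l\le81m^2r(S)/g_l$. Summing over $l$ gives $|S|\le162m^2r(S)/\gamma$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Let $t=t_1+s$. Since $t\le(1+O(1/m))\ts$ and $m$ is arbitrary, it suffices to show that $D(t)\to0$.

Let $p(S)$ be the probability that $G$ holds and no block of $\cA_t$ meets $S$ in exactly one site. Given $\cF_t$, the expectation of $\prod_{i\in S}\sigma_i$ lies in $[-1,1]$, and it vanishes if some block meets $S$ in exactly one site. Applying Parseval's identity to the measure $\bbP(G,\sigma\in\cdot)$, we get
\begin{equation}\label{parseval}
D(t)\le\bbP(G^c)+\Big(\sum_{|S|\ge2}p(S)^2\Big)^{1/2}.
\end{equation}

Fix $S$. Let $b_u$ be the number of blocks of $\cA_u$ that meet $S$, and let $h_u=\sum_{B\in\cA_u}r(B\cap S)$. As the blocks are cut independently,
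\[
m^{-b_u}\exp\Big((1-\tfrac1m)\sum_{u'<u}h_{u'}\Big)
\]
is a supermartingale, with initial value at most one. Let $\ell(S)$ be the minimum of $\sum_Br(B)$ over the partitions of $S$ without singletons. On the event defining $p(S)$ we have $b_t\le|S|/2$ and $h_u\ge\ell(S)$ for all $u\le t$. We also have $h_u\ge\eta\gamma|S|$ for $t_1\le u\le t$. Markov's inequality gives
\[
p(S)^2\le\theta^{|S|}e^{-2(\tau+s)\ell(S)},\qquad\theta:=me^{-\eta\gamma s}.
\]
By \eqref{crit}, $\kappa^2\theta\to0$. Bounding the optimal partition by the sum over all partitions, we get $\sum_{|S|\ge2}p(S)^2\le e^Z-1$, where by Lemma \ref{lem:sets}
\[
Z:=\sum_{|B|\ge2}\theta^{|B|}e^{-2(\tau+s)r(B)}\le\sum_{x\ge1}e^{-2(x-1)/m}\sum_{b\ge2}\theta^bZ_b(x)\le\theta^2\sum_{x\ge1}e^{-2(x-1)/m+10\kappa^2\theta x}.
\]
So $Z\to0$. Proposition \ref{pr:good} and \eqref{parseval} conclude the proof.
\end{proof}

\subsection{Lower bound for few crossovers}
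Theorem \ref{th:all} only bounds the distance below by a constant. To get a bound close to one, we show that the fragmentation quickly produces many blocks, which then provide independent trials.

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}]
Fix $\eps\in(0,1/4)$, and let $s=\lfloor\eps\ts\rfloor$ and $\alpha=1/100$. It suffices to find $t\ge\ts-2s$ with $D(t)\to1$.

\emph{Step 1: choice of the time.} Let $w_e=\lambda_e^{2t}/\Sigma(t)$, a probability measure on ordered pairs of distinct sites, and let $\bar r(t)=\sum_ew_er_e$. Then $\Sigma(t+1)\le(1-\bar r(t))\Sigma(t)$. If $\bar r(t)>\gamma\Sigma(t)^\alpha$, it follows that $\Sigma(t+1)^{-\alpha}\ge\Sigma(t)^{-\alpha}+\alpha\gamma$. As $\gamma s\to\infty$ and $\Sigma(\ts-s)>1$, this cannot happen for every $t\in[\ts-2s,\ts-s)$. We fix $t$ in this range with $\bar r(t)\le\gamma\Sigma(t)^\alpha$, and write $\Sigma=\Sigma(t)$, $K=K_t$.

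Eventually $\Sigma\ge e^{\eps\Theta}$, so $\kappa$ and $\Theta$ are both $\Sigma^{o(1)}$. By \eqref{slow} and $\Sigma\le n^2$, we have $\gamma\le\Sigma^{-1/2+o(1)}$. By Proposition \ref{pr:op}, we may assume that $\|K\|\le\Sigma^\alpha$.

Let $\rho=2\gamma\Sigma^\alpha$, so that $\rho\to0$ and $\rho^2t\to0$. Call a pair $e$ of distinct sites \emph{tight} if $r_e\le\rho$. The tight pairs carry at least half of $w$.

\emph{Step 2: typical pairs can be separated from each other.} For tight pairs $e=(i,j)$ and $f=(k,l)$, let $x(e,f)$ be the probability that $A$ separates $\{i,j\}$ from $\{k,l\}$. Checking the possible positions of the four sites shows that
\[
r_{ik}+r_{jl}\le r_e+r_f+2x(e,f).
\]
If $x(e,f)\le1/t$, then eventually $\lambda_{ik}\lambda_{jl}\ge\lambda_e\lambda_f-\rho^2-2/t\ge(1-4/t)\lambda_e\lambda_f$, and so $K_{ij}K_{kl}\le CK_{ik}K_{jl}$. Summing over such tight pairs,
\[
\sum_{x(e,f)\le1/t}w_ew_f\le C\,\Sigma^{-2}\,{\rm tr}(K^\circ KK^\circ K)\le C\,\Sigma^{-1}\|K\|^2\le C\,\Sigma^{2\alpha-1}.
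\]
Draw $m=\lceil\Sigma^{1/4}\rceil$ independent pairs from $w$ conditioned on being tight, independently of the fragmentation. W.h.p.\ any two of them satisfy $x(e,f)>1/t$, and in particular they are disjoint.

\emph{Step 3: many blocks appear.} Condition on such a sample. A sampled pair is \emph{intact} while it lies in one block, and a block is \emph{occupied} if it contains an intact sampled pair. Let $O_u$ be the number of occupied blocks at time $u$. Set
\[
s_0=\lfloor\Sigma^{-2\alpha}/\gamma\rfloor\le t,\qquad\beta=\frac{s_0}{32\kappa t}=\Sigma^{-2\alpha+o(1)},
\]
and note that $\rho s_0\to0$. We claim that $O_{s_0}\ge\beta m/2$ w.h.p.

Consider a block containing $q\ge1$ intact pairs. It has no occupied child (a \emph{death}) with probability at most $\rho$. It has two occupied children (a \emph{birth}) with probability at least $(q-1)/(\kappa t)$. For the latter, order the pairs by their first coordinates, and apply Lemma \ref{lem:cross} to the events that $A$ separates one pair from the next.

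Let $T$ be the first time $u$ with $O_u\ge\beta m$. By Markov's inequality, w.h.p.\ there are at most $\beta m$ deaths up to time $T\wedge s_0$, and at least $m/2$ pairs are intact at time $s_0$. Suppose that, in addition, $T>s_0$. Then the number $X$ of births up to time $s_0$ is at most $2\beta m$, whereas the sum $\Lambda$ of their conditional probabilities is at least $s_0m/(4\kappa t)=8\beta m$. The usual exponential supermartingale gives $\E e^{-X+\Lambda/2}\le1$, so this has probability at most $e^{-2\beta m}=o(1)$. Thus $T\le s_0$ w.h.p.

At time $T$, mark one intact pair in each occupied block. Each marked pair is still intact at time $s_0$ with probability at least $1-\rho s_0$. The claim follows.

\emph{Step 4: independent trials.} We remove the conditioning on the sample. Give each $B\in\cA_{s_0}$ the weight $\sum_{e\subset B,\,e\text{ tight}}w_e$. Fix an integer $J$, and let $R$ be the total weight outside the $J$ heaviest blocks. Then $\E[O_{s_0}\,|\,\cA_{s_0}]\le J+2mR$, which is $o(\beta m)$ on the event $\{R\le\Sigma^{-3\alpha}\}$. By Step 3, $R>\Sigma^{-3\alpha}$ w.h.p.

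Condition on such a partition $\cA_{s_0}$. Deal its blocks cyclically into $J$ groups, in order of decreasing weight. Each group has weight at least $R/J$. For a given group, let $Y=\sum_By^+_{s_0}(B)$ and $Z=\sum_Bz_{s_0}(B)$. Eventually
\[
Y\ge\Sigma R/J\ge\Sigma^{3/4},\qquad Z\le Y+n^2\lambda_0^t\le2Y,
\]
where the last step uses \eqref{slow}. By Lemma \ref{lem:plus} and \eqref{PZ}, the descendants of the group contribute at least $Y/2$ to $M_t^+$ with probability at least $c$. The groups evolve independently, so
\[
\bbP\big(\langle K^\circ,\Pi_t\rangle\ge\tfrac12\Sigma^{3/4}\big)\ge1-(1-c)^J-o(1).
\]
Since $J$ is arbitrary, Lemma \ref{lem:test} with $W=K^\circ/\sqrt\Sigma$ shows that $D(t)\to1$.
\end{proof}

\section{Laws with many crossovers}

\subsection{An entropy bound}
For uniform $\nu$, the upper bound of \cite{CLL} comes from the variance of the mean of a spin given the ancestors $\xi$. We use a sequential version of this idea, which needs no independence between sites. In the representation \eqref{rep}, let $m_i=\E[\sigma_i\,|\,\sigma_1,\dots,\sigma_{i-1}]$.

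\begin{lemma}\label{lem:ent}
For balanced $\mu$, one has $2\|\mu_t-\pi\|_{\rm TV}^2\le\sum_i\E m_i^2$ and $\E m_i^2\le\sum_{j\ne i}\lambda_{ij}^t$. Moreover, if $\cH_i$ is a $\sigma$-field generated by functions of $(A_v)$, for which $U_1,\dots,U_{i-1}$ are measurable, then
\begin{equation}\label{coll}
\E m_i^2\le\E\sum_x\bbP(U_i=x\,|\,\cH_i)^2 .
\end{equation}
\end{lemma}

\begin{proof}
A spin with mean $m$ has relative entropy at most $m^2$ with respect to a fair spin. The first claim follows from the chain rule and Pinsker's inequality. The second holds because $\E[\sigma_i\,|\,\cA_t,\sigma_1,\dots,\sigma_{i-1}]=0$ when $\{i\}$ is a block. Finally, $\sigma_1,\dots,\sigma_{i-1}$ are determined by $\cH_i$ and $\xi$, and
\[
\E[\sigma_i\,|\,\cH_i,\xi]=\sum_x\bbP(U_i=x\,|\,\cH_i)\,\xi_i(x).
\]
The $\xi_i(x)$ are independent fair signs, independent of $\cH_i$. Jensen's inequality gives \eqref{coll}.
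\end{proof}

\subsection{Exchangeable laws}
\begin{proof}[Proof of Theorem \ref{th:many}(i)]
Here $\lambda_{ij}=\lambda:=1-\gamma\ge1/3$ for all $i\ne j$. Since $\|K_t\|\ge n\lambda^t\ge\sqrt{\Sigma(t)}$, the lower bound follows from Proposition \ref{pr:op}.

For the upper bound, let $q=n-i+1$, and let $\cH_i$ be generated by $|A_v|$ and $A_v\cap[i-1]$ for all $v$. Then $p_v=\bbP(i\in A_v\,|\,\cH_i)$ is the fraction of $\{i,\dots,n\}$ that lies in $A_v$. Hence $\E[p_v^2+(1-p_v)^2]=\lambda+\gamma/q$, and \eqref{coll} gives
\[
\E m_i^2\le(\lambda+\gamma/q)^t\le\lambda^te^{3\gamma t/q}.
\]
The sites with $q\ge\gamma t$ contribute at most $e^3n\lambda^t$ to $\sum_i\E m_i^2$. Those with $6\le q<\gamma t$ contribute at most $\gamma t\lambda^{t/2}\le4\lambda^{t/4}$. For $q\le5$ we use $\E m_i^2\le n\lambda^t$. Altogether, $D(t)^2\le C\,\Sigma(t)^{1/8}\le Ce^{-\gamma(t-\ts)/4}$ for $t\ge\ts$.
\end{proof}

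\subsection{Independent crossovers}
\begin{proof}[Proof of Theorem \ref{th:many}(ii)]
Here $\gamma=\min_kr_k$, and $\lambda_{ji}=\frac12\big(1+\prod_{k=j}^{i-1}(1-2r_k)\big)$ for $j<i$. Let $\Sigma_1(t)=\sum_k(1-r_k)^{2t}$, and let $t_0$ be the smallest real number $t\ge\log_2n$ with $\Sigma_1(t)\le1$.

Fix $i\ge2$, write $r=r_{i-1}$, and let $\cH_i$ be generated by $U_1,\dots,U_{i-1}$. Conditioning on $\cH_i$ reveals $A_v$ on the sites $j<i$ that visit $v$, and leaves the $A_v$ independent. By the Markov property along the sites, $i$ leaves $v$ in the same direction as the largest such visitor $j$ with probability $\lambda_{ji}=:(1+\rho_v)/2$. If there is no such visitor, we set $\rho_v=0$ and designate either child as the one to be followed. Call a step in the other direction a \emph{departure}. Each departure leaves the current largest visitor behind. Thus $\rho_v\le1-2r$ always, and $\rho_v\le e^{-2\gamma q}$ after $q$ departures.

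Fix $\eps\in(0,\eps_0]$, and let $\beta=\max((1-r)^2,1/2)$. We claim that, for $t\ge C_\eps\trel$,
\begin{equation}\label{hald}
\sum_x\bbP(U_i=x\,|\,\cH_i)^2\le\beta^{(1-\eps)t}.
\end{equation}
The left side is a sum over paths of products of squared transition probabilities. At each vertex, the two squares add up to $(1+\rho_v^2)/2\le1-2r(1-r)\le(1-r)^{2(1-r)^2}$. This proves \eqref{hald} when $r\le\eps/2$.

If $r>\eps/2$, then $\beta\in[1/2,1-\eps/2]$. Choose $\eta=\eta(\eps)\in(0,1)$ such that $\beta+\eta\le\beta^{1-\eps/2}$ on this interval, and let $q=\lceil\trel\log(1/\eta)\rceil$. Multiply the weight of each of the first $q$ departures on a path by $\eta$. The total weight leaving any vertex is then at most $\beta+\eta$. So the left side of \eqref{hald} is at most $\eta^{-q}\beta^{(1-\eps/2)t}$, which proves the claim.

By Lemma \ref{lem:ent}, $D(t)^2\le\Sigma_1((1-\eps)t)+n2^{-(1-\eps)t}$ for $t\ge C_\eps\trel$. Therefore
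\begin{equation}\label{haldup}
\tmix(\eps)\le\frac{t_0}{1-\eps}+C_\eps\trel .
\end{equation}

Conversely, let $t\le t_0-u\trel$ with $u>0$. Then $n2^{-t}\ge e^u$ or $\Sigma_1(t)\ge e^u$. In the first case, \eqref{opn} and Proposition \ref{pr:op} give $D(t)\ge1-Ce^{-cu}$. In the second case, note that $\bbP(U_i=U_{i-1}\,|\,\cH_i)=(1-r_{i-1})^t$, so the events $\{U_k=U_{k+1}\}$ are independent. The sum $\sum_k(1-r_k)^t\ind\{U_k=U_{k+1}\}$ has mean $\Sigma_1(t)$ and variance at most $\Sigma_1(t)$. Lemma \ref{lem:test} with $W_{k,k+1}=W_{k+1,k}=(1-r_k)^t/\sqrt{2\Sigma_1(t)}$ gives the same bound on $D(t)$. Hence $\tmix(1-\eps)\ge t_0-C_\eps\trel$.

It remains to compare $t_0$ with $\ts$. We have $t_0\le\ts+1$, by \eqref{opn} and $\Sigma_1\le\Sigma$. Theorem \ref{th:all} and \eqref{haldup} give $\ts\le t_0/(1-\eps)+C_\eps\trel$. So $t_0\sim\ts$ when $\ts/\trel\to\infty$.
\end{proof}

\subsection{Two counterexamples}
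\begin{proof}[Proof of Theorem \ref{th:no}]
Let the sites be $[m]\times\{+,-\}$, with $n=2m$, and call $(a,+)$ and $(a,-)$ partners. With probability $1/10$, let $A$ be $[m]\times\{+\}$ or its complement, with equal chances. Otherwise let $A=A'\times\{+,-\}$, with $A'$ a uniform subset of $[m]$. This law is invariant under permutations of $[m]$ and under the exchange of signs. Partners have $\lambda_{ij}=0.9$, and all other pairs have $\lambda_{ij}\le0.55$. Thus $\trel=10$ and $\ts\ge\log n/(2\log(10/9))\ge4.74\log n$. By Theorem \ref{th:all}, $\tmix(\eps_0)\ge4.7\log n$ for large $n$.

Consider the vertices of the tree all of whose strict ancestors carry a set of the second type. They form a Galton--Watson tree in which a vertex has no child with probability $1/10$, and two children otherwise. This tree dies out with probability $1/9$, and once it has died out all partners are separated. At time $t=\lceil4\log n\rceil$, all other pairs are separated w.h.p., since $n^2(0.55)^t\to0$. So $\cA_t$ consists of singletons with probability at least $1/9-o(1)$. It follows that $\tmix(0.9)\le\lceil4\log n\rceil$ for large $n$, and there is no cutoff.

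Finally, $\tmix$ is of order $\log n$, by Theorem \ref{th:all}, \eqref{range}, \eqref{opn} and Proposition \ref{pr:op}. The last assertion of the theorem follows from $\kappa<n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:hash}]
Let the sites be $\mathbb F_2^d$, with $n=2^d$, and let $A=\{x:a\cdot x=b\}$, with $(a,b)$ uniform in $\mathbb F_2^d\times\mathbb F_2$. Then $r_{ij}=1/2$ for $i\ne j$. In continuous time, \eqref{rep} holds with the vertices at depth $t$ replaced by the leaves of an independent rate one Yule tree; the proof in \cite[Section 3.1]{CLL} applies to any $\nu$.

Given its size, the Yule tree is a random binary search tree, and the logarithm of its size is asymptotic to $t$. By the theorem on the saturation level of such trees \cite{Dev,Pittel}, its minimal leaf depth divided by $t$ converges in probability to $0.3733\ldots$, the smaller root of $c\log(2e/c)=1$. At $t=3.8\log n$ there is therefore w.h.p.\ a leaf of depth at most $0.99d$. The vectors $a$ along the path to the first such leaf are linearly independent w.h.p. The sites that reach it then form an affine subspace of dimension at least $d/100$.

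If $\mu$ is monochromatic, $\sigma$ is constant on this subspace. Under $\pi$, the probability that $\sigma$ is constant on some affine subspace of dimension at least $d/100$ is at most $2^{d(d+1)}\,2^{1-2^{d/100}}=o(1)$.
\end{proof}

\subsection{Remarks on more general initial distributions}\label{sec:ext}
Theorems \ref{th:all}--\ref{th:many} also hold in the setting of \cite{KS}, with constants depending on $\delta$. There, the spins take values in a finite set $\mathbb X$ with at least two elements, the marginals $p_i$ are prescribed with $p_i(x)\ge\delta>0$ for all $i,x$, and $\pi=\bigotimes_ip_i$. The estimates on the fragmentation do not involve the spins, so only three steps change.

In Lemma \ref{lem:test}, choose $f_i$ with mean zero and variance one under $p_i$, so that $|f_i|\le\delta^{-1/2}$. Given $\omega$, let spin $i$ have law $(1+\sqrt\delta\,\omega f_i)p_i$, and apply the same test to the vector $(f_i(\sigma_i))$. For this initial law $\mu_t[f_if_j]=\delta\lambda_{ij}^t/3$, which also gives the analogue of \eqref{rellow}.

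In \eqref{parseval}, use the orthogonal decomposition of $L^2(\pi)$ indexed by the subsets $S$. The $S$-component of the conditional density has squared norm at most $\delta^{-|S|}$, and it vanishes in the same cases as before. This only replaces $\theta$ by $\theta/\delta$.

In Lemma \ref{lem:ent}, replace $m_i^2$ by the $\chi^2$-divergence of the conditional law of $\sigma_i$ from $p_i$. Both bounds are then multiplied by $|\mathbb X|-1\le1/\delta$.

\appendix
\section{An elementary inequality}

\begin{lemma}\label{lem:elem}
Let $a,b\ge0$ be random variables with $\E[a+b]=1$ that satisfy \textup{(I)} or \textup{(II)} of Lemma \ref{lem:mom}. Let $d=1-\E[a^{5/4}+b^{5/4}]$ and $\Delta=(\E[a^{3/2}+b^{3/2}]-1)_+$. Then $\E(a+b-1)^2\le C(d+\Delta)$ for a universal constant $C$.
\end{lemma}

\begin{proof}
Define
\[
\chi=a(1-a^{1/4})^2+b(1-b^{1/4})^2,\qquad\psi=a^{3/2}+b^{3/2}-1-\tfrac32(a+b-1).
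\]
Then $0\le\E\chi\le2d+\Delta$ and $\E\psi\le\Delta$. The function $\chi$ vanishes only on $\{0,1\}^2$.

In case (I), it suffices to prove that $(a+b-1)^2\le C\chi+4\psi$ on the triangle $\{a,b\ge0,\ a+b\le1.9\}$, with $C\ge4$. Near $(0,0)$ this holds because $\psi(0,0)=1/2$. Near $(1,0)$ it holds because $\psi\ge-\frac32b$ and $\chi\ge c((a-1)^2+b)$. The point $(0,1)$ is symmetric. The triangle does not contain $(1,1)$, so elsewhere $\chi$ is bounded below and the inequality holds for large $C$.

In case (II), we have $a+b\ge0.95$. Markov's inequality gives $\bbP(a+b\le1.05)\ge1/2$. The compact set $\{a+b\le1.05,\ (\sqrt a+\sqrt b)^2\ge1.9\}$ does not meet $\{0,1\}^2$. Hence $\E\chi\ge c$, while $(a+b-1)^2\le1$.
\end{proof}

\end{document}
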